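# Optimal Bounds on the Universal Correlations of Coulomb Blockade Conductance Peaks

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive closed-form bounds, valid at every separation, on the universal parametric correlator of Coulomb blockade peak heights in a chaotic quantum dot. With or without time-reversal symmetry, and for any leads, the correlator never exceeds the Dawson function $c_D(t)$ of an equally spaced spectrum, where $t$ is the squared scaled distance. For a symmetric dot with broken time-reversal symmetry we prove $c_D(2t)\le c\le c_D(t)$, and we show that neither scale factor can be improved. For conserved time-reversal symmetry we obtain a lower bound with the exact short-distance logarithm. For asymmetric dots with arbitrary leads we prove that the correlator has an inverse-square tail and compute its first two coefficients. A spectrum-averaged form of the upper bound holds for matrices of every size.

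## I. Introduction

The height $G$ of a Coulomb blockade peak is determined at low temperature by a single eigenfunction of the dot. When the dot is chaotic, the fluctuations of $G$ are described by random-matrix theory [1]. As a magnetic field or a shape parameter $x$ is varied, the height of a given peak loses memory of its initial value. This loss is measured by

$$
c_G=\frac{\overline{G(x)G(x')}-\overline G^{\,2}}{\overline{G^2}-\overline G^{\,2}} . \tag{1}
$$

Alhassid and Attias [2] studied (1) in the Gaussian orthogonal and unitary processes (GOP, $\beta=1$, and GUP, $\beta=2$). They found that it is a universal function of $t=(\Delta\bar x)^2$, where $\bar x$ is the parameter scaled by the rms level velocity. For a symmetric dot this function, denoted here by $c(t)$, does not depend on the leads. They fitted simulations to

$$
c(t)\approx(1+t/\alpha_\beta^2)^{-\beta},\qquad \alpha_1=0.48\pm0.04,\quad \alpha_2=0.64\pm0.04, \tag{2}
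$$

and treated small $t$ by perturbation theory, with a conjectured regularization for $\beta=1$. Fits of this form became the standard for comparison with experiment [3].

Bruus, Lewenkopf and Mucciolo [4] independently derived the short-distance behavior for $\beta=2$. They also found that $c$ decays as $1/t$, with coefficient $1/\pi^2$ for $\beta=2$. For an asymmetric dot they observed a $1/t$ tail numerically and left its proof open.

Wilkinson and Walker [5] introduced a Brownian motion model in which the mean overlaps obey a master equation with level-dependent rates. This flow was analyzed rigorously in [6]. Benigni [7] proved Gaussian overlaps with a Lorentzian profile when $t$ grows as a power of the matrix size. Related rigorous work concerns the threshold for eigenvector decorrelation [8,9] and the logarithmic diffusion of a level [10]. We know of no earlier work that controls the universal function at the intermediate distances where it is measured.

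In this paper we bound the correlator at all distances in terms of

$$
c_D(t)=\int_0^1e^{-\beta\pi^2t\,s(1-s)}\,ds=\frac{e^{-z^2}}{z}\int_0^ze^{u^2}du,\qquad z=\frac\pi2\sqrt{\beta t}. \tag{3}
$$

This is the solution of the master equation when the levels are frozen at equal spacings, an approximation which, as we recall it, also goes back to [5]. We prove that it is an upper bound for any leads and both symmetry classes:

$$
c_G(t)\le c(t)\le c_D(t). \tag{4}
$$

For broken time-reversal symmetry we prove

$$
c_D(2t)\le c(t)\le c_D(t)\qquad\text{for all }t>0\quad(\mathrm{GUP}). \tag{5}
$$

The left side has the exact slope at $t=0$ and the right side has the exact tail, so both scale factors are optimal. We do not obtain a closed form for $c$ itself.

Section II defines the Gaussian process and a circular process with the same limit. Section III proves the bounds for symmetric dots and their optimality. Section IV treats asymmetric dots and settles the question left open in [4]. Section V gives the bound for finite matrices. Three longer arguments are placed in the appendices.

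## II. Statistical Model

### A. Gaussian Process

The peak height is $G\propto\Gamma^l\Gamma^r/(\Gamma^l+\Gamma^r)$, where $\Gamma^i=\sum_c|\langle\phi^i_c|\psi\rangle|^2$ is the width for decay into lead $i$. The number of channels and their correlation matrices are fixed. In a symmetric dot $\Gamma^l=\Gamma^r$. In an asymmetric dot the channel vectors of different leads are orthogonal.

The $N\times N$ Hamiltonian has density $\propto e^{-\kappa\,{\rm Tr}H^2}$ with $\kappa=\pi^2\beta/4N$, so the mean spacing at the band center is one. In any Gaussian process, the Hamiltonians at two parameter values are related by

$$
H'=fH+\sigma V,\qquad f=e^{-\kappa t},\qquad \sigma^2=(1-f^2)/2\kappa , \tag{6}
$$

where $V$ is independent of $H$ and has density $\propto e^{-{\rm Tr}V^2/2}$. As $N\to\infty$ we have $\sigma^2\to t$, and $t$ becomes the variable $(\Delta\bar x)^2$ of [2]. We may regard $H$ and $H'$ as a stationary Ornstein–Uhlenbeck process at times $0$ and $t$.

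Let $\lambda_j$ be the ordered levels and $P_j$ the eigenprojectors. We choose a level uniformly among those with $|j-N/2|\le N^{3/4}$ and give it the label $0$. An overline includes this average. Define

$$
q_n={\rm Tr}\,P_0(0)P_n(t),\qquad r_n=\lambda_n-\lambda_0,\qquad D_n=\lambda_n(t)-\lambda_0(0)-n .
$$

By an identity of [2], the correlator of a symmetric dot is $(N\overline{q_0}-1)/(N-1)$. Hence $c=\lim_N\overline{q_0}$.

The gradient of $\lambda_j$ with respect to $H$ is $P_j$, and the gradient commutes with the Ornstein–Uhlenbeck semigroup up to a factor $f$. This gives the Gaussian covariance identity (cf. [8])

$$
\frac d{dt}\overline{D_0^2}=f\,\overline{q_0}. \tag{7}
$$

The matrix size is always sent to infinity before any limit in $t$ is taken. The letter $C$ denotes constants that are independent of both.

### B. Circular Process

Let $A_a$ be an orthonormal basis of the Hermitian $M\times M$ matrices. For a function on $U(M)$ put $\partial_aF(W)=\frac d{ds}F(We^{is\pi\beta A_a/M})|_{s=0}$. Let $W_t$ be the stationary Brownian motion with generator $-\mathcal H=\frac12\sum_a\partial_a^2$. We take $S=W$ for $\beta=2$ and $S=W^TW$ for $\beta=1$. This is Dyson's circular process [11].

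Write the eigenvalues of $S$ as $z_j=e^{2\pi i\lambda_j/M}$, with $\lambda_{j+M}=\lambda_j+M$, and define $P_j,q_n,r_n,D_n$ as above. First-order perturbation theory in the eigenbasis of $S$ gives

$$
\partial_a\lambda_j={\rm Tr}A_aP_j,\qquad 
\sum_a|\partial_aS_{jl}|^2=\Big(\frac{2\pi}M\Big)^2\times\begin{cases}1,&j=l,\\ \beta/2,&j\ne l.\end{cases} \tag{8}
$$

To fix the labels, factor $W_t$ into a Brownian phase and an independent Brownian motion on $SU(M)$. For the latter factor, order the eigenphases of $S$ so that they span less than $2\pi$ and sum to zero. Then

$$
\lambda_j=j+\xi+u_j,\qquad\sum_{j=1}^Mu_j=0 .
$$

Here $\xi$ is a Brownian motion of variance $t/M$. It is independent of the $u_j$, which are Lipschitz functions on $SU(M)$ with gradients $P_j-1/M$.

The law of $(u_j,P_j)$ is invariant under cyclic shifts of the labels. Indeed, a shift is produced by left multiplication with an element of $SU(M)$. For $\beta=2$ this element is $e^{2\pi i/M}$. For $\beta=1$ it is $e^{i\pi/M}O$, with $O$ orthogonal and $\det O=-1$.

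For $k=2\pi m/M$, $0\le m<M$, define

$$
p_t(k)=\sum_{n=1}^Me^{ikn}\,\overline{q_n},\qquad c_M(t)=\overline{q_0}=\frac1M\sum_kp_t(k).
$$

Since $\partial_a$ commutes with $\mathcal H$, we have $\frac d{dt}\overline{u_0(0)u_n(t)}=-\frac12(\overline{q_n}-1/M)$. Thus (7) holds with $f=1$, and

$$
\Sigma_t(k)\equiv\sum_ne^{ikn}\,\overline{u_0(0)u_n(t)}=\frac12\int_t^\infty p_\tau(k)\,d\tau\qquad(k\neq0). \tag{9}
$$

In Appendix A we prove that the following limits exist and agree:

$$
c(t)=\lim_{N\to\infty}\overline{q_0}=\lim_{M\to\infty}c_M(t). \tag{10}
$$

We shall use three known static results.

**(a)** The Gaussian levels near any energy $|x|\le2N^{3/4}$ and the circular levels converge to the same stationary point process [12,13]. Their correlation functions are uniformly bounded, and the limiting spacings have all moments. The limiting two-level function is $R_2(r)=1-(\sin\pi r/\pi r)^2$ for $\beta=2$. For $\beta=1$ it satisfies $R_2(r)\sim\pi^2r/6$ at small $r$.

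**(b)** The number of levels in an interval of length $L$ differs from its semicircle (or uniform) value by a quantity whose mean square is at most $C\ln(2+L)$. This holds for all intervals and all matrix sizes [14].

**(c)** The quantity $\overline{|{\rm Tr}S^m|^2}$ is at most $2M$, and equals $(2m/\beta)[1+O(m/M)]$. When $m/M\to x$ it is asymptotic to $M\mathcal K(x)$ [12]. For $\beta=2$, $\mathcal K(x)=\min(x,1)$. For $\beta=1$, $\mathcal K(x)=2x-x\ln(1+2x)$ if $x<1$, and $\mathcal K(x)=2-x\ln\frac{2x+1}{2x-1}$ if $x>1$.

## III. Bounds for Symmetric Dots

### A. The Upper Bound

We claim that for each $k$ there is a probability measure $\mu_k$ with

$$
p_t(k)=\int_{E\ge\epsilon(k)}e^{-Et}\,d\mu_k(E),\qquad\epsilon(k)=\frac\beta4\,k(2\pi-k). \tag{11}
$$

Averaging over $k$ and using (10) then gives $c\le c_D$.

To prove (11), give matrix-valued functions on $U(M)$ the scalar product $\langle F,F'\rangle=M^{-1}\overline{{\rm Tr}F^\dagger F'}$, and consider

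$$
F=\sum_{j=1}^Me^{ik(j+\xi)}P_j=\sum_{j=1}^Me^{ik(\lambda_j-u_j)}P_j .
$$

The displacement $u_j=M^{-1}\sum_{l=1}^{M-1}[l-(\lambda_{j+l}-\lambda_j)]$ of a level does not depend on where the numbering starts. Hence $F$ is a function of $S$ alone. It has unit norm, and it is multiplied by $e^{im\alpha}$ when $S\to e^{i\alpha}S$. By the independence of $\xi$,

$$
\langle F,e^{-t\mathcal H}F\rangle=e^{-k^2t/2M}\,p_t(k). \tag{12}
$$

Expand the entries of $F$ in matrix elements of irreducible representations of $U(M)$. For $\beta=1$ the entries are invariant under $W\to OW$ for every orthogonal $O$. Only representations with an $O(M)$-fixed vector can then occur, and their highest weights have even entries [15]. In both classes the highest weights are therefore $(2/\beta)\nu$, with integers $\nu_1\ge\dots\ge\nu_M$ and $\sum_i\nu_i=m$.

The Casimir operator gives the eigenvalues of $\mathcal H$, which are the excitation energies of Sutherland's model [16]:

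$$
E_\nu=\frac{2\pi^2}{M^2}\sum_{i=1}^M\Big[\nu_i^2+\frac\beta2(M+1-2i)\nu_i\Big]. \tag{13}
$$

Each partial sum $\nu_1+\dots+\nu_r$ is at least $\min(r,m)$. If $\nu_r\ge1$ it is at least $r$. Otherwise all the remaining entries are nonpositive, so it is at least $m$. Consequently

$$
\sum_i(M+1-2i)\nu_i=2\sum_{r=1}^{M-1}(\nu_1+\dots+\nu_r)-(M-1)m\ \ge\ m(M-m).
$$

Also $\sum_i\nu_i^2\ge m^2/M$. Hence $E_\nu\ge k^2/2M+\epsilon(k)$, and (11) follows from (12).

### B. A Sum Rule

Let $c_{D,M}=M^{-1}\sum_ke^{-\epsilon(k)t}$. By (11), the deficit is the transform of a nonnegative function:

$$
c_{D,M}(t)-c_M(t)=t\int_0^\infty e^{-Et}\,\Omega(E)\,dE,\qquad
\Omega(E)=\frac1M\sum_{k\ne0,\ \epsilon(k)\le E}\mu_k\big((E,\infty)\big). \tag{14}
$$

One moment of $\Omega$ can be found exactly:

$$
\lim_{M\to\infty}\int_0^\infty\frac{\Omega(E)}{E^2}\,dE=K_\beta,\qquad
K_1=\frac5{12}-\frac2{\pi^2},\quad K_2=\frac16-\frac1{\pi^2}. \tag{15}
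$$

To derive (15), note that by (9) the integral equals

$$
\frac1M\sum_{k\ne0}\Big[\frac1{\epsilon(k)}-2\Sigma_0(k)\Big]=\frac2{\beta\pi^2}\sum_{m=1}^{M-1}\frac1m-2\,\overline{u_0^2}.
$$

Consider the periodic sawtooth that equals $x-\xi-j-\frac12$ on $(\lambda_j,\lambda_{j+1})$. Direct integration shows that its mean is zero and its mean square is $M^{-1}\sum_ju_j^2+\frac1{12}$. Its Fourier coefficients have modulus $|{\rm Tr}S^m|/2\pi|m|$. Parseval's identity gives a circular version of the $1/6$ rule of [17]:

$$
2\,\overline{u_0^2}=\frac1{\pi^2}\sum_{m\ge1}\frac{\overline{|{\rm Tr}S^m|^2}}{m^2}-\frac16 .
$$

By (c) and dominated convergence,

$$
K_\beta=\frac16-\frac1{\pi^2}\int_0^\infty\frac{\mathcal K(x)-(2x/\beta)\,1_{x<1}}{x^2}\,dx .
$$

For $\beta=2$ the integral is $1$. For $\beta=1$ it is $2+{\rm Li}_2(-2)+{\rm Li}_2(-\frac12)-{\rm Li}_2(\frac12)=2-\pi^2/4$. This proves (15).

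Since $(Et)^2e^{-Et}\le4/e^2$, Eqs. (14) and (15) give, in both symmetry classes,

$$
c_D(t)-\frac{4K_\beta}{e^2t}\ \le\ c(t)\ \le\ c_D(t). \tag{16}
$$

For the GUP at $\Delta\bar x=2$, this requires $c>0.016$. The squared Lorentzian (2) gives $0.009$ there.

### C. The Lower Bound in the GUP

Let $d_l=(M/\pi)\sin(\pi r_l/M)$. From (8),

$$
\frac12\sum_a{\rm Tr}(\partial_aP_0)^2=\frac\beta2\sum_{l=1}^{M-1}d_l^{-2}. \tag{17}
$$

For $\beta=2$ the average of (17) is finite. The cutoff used in Sec. III.D then converges to $P_0$ in the norm of the Dirichlet form, so this average equals $-c_M'(0)$. By (a) it tends to $\int_{-\infty}^\infty R_2(r)r^{-2}dr=2\pi^2/3$. Since $-c_D'(0)=\pi^2/3$, we obtain a second moment, $\int\Omega\,dE\to\pi^2/3$.

Define $E_*$ by $E_*^2=\pi^2/3K_2$, so that $E_*=7.09\ldots$. For $\theta=E_*t\le2$ and any $E>0$,

$$
e^{-Et}\le e^{-\theta}\Big(\frac{E_*}E\Big)^\theta\le e^{-\theta}\Big[1-\frac\theta2+\frac\theta2\frac{E_*^2}{E^2}\Big].
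$$

The first step is $\ln x\le x-1$, and the second is the weighted arithmetic–geometric mean inequality. Integrating against $\Omega$ yields

$$
c_D(t)-c(t)\le\frac{\pi^2}3\,t\,e^{-E_*t}\qquad(t\le2/E_*). \tag{18}
$$

We compare this with

$$
c_D(t)-c_D(2t)=t\int_0^\pi\frac{dk}\pi\int_{\epsilon(k)}^{2\epsilon(k)}e^{-Et}dE .
$$

The measure in this double integral has mass $\pi^2/3$ and mean energy $3\pi^2/5$, so Jensen's inequality gives one lower bound. A second follows by changing variables from $k$ to $\epsilon$ and using $d\epsilon/dk\le\pi$. Together,

$$
c_D(t)-c_D(2t)\ge\max\Big\{\frac{\pi^2}3\,t\,e^{-3\pi^2t/5},\ \frac{(1-e^{-\pi^2t/2})^2}{2\pi^2t}\Big\}. \tag{19}
$$

There are three ranges of $t$.

- For $t\le2/E_*$, the first entry in (19) exceeds the right side of (18), because $3\pi^2/5<E_*$.
- For $2/E_*\le t\le2/5$, the first entry multiplied by $t$ is log-concave. At the left end it exceeds $4K_2/e^2=0.0353\ldots$, again because $3\pi^2/5<E_*$. At the right end it equals $0.049\ldots$. It therefore exceeds $4K_2/e^2$ throughout.
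- For $t\ge2/5$, the second entry multiplied by $t$ increases from $0.0375\ldots$, which also exceeds $4K_2/e^2$.

Using (18) in the first range and (16) in the other two, we find $c_D(t)-c(t)\le c_D(t)-c_D(2t)$ for all $t$. This completes the proof of (5).

### D. The Lower Bound in the GOP

For $\beta=1$ the average of (17) diverges, and (16) is not informative at short distances. It is supplemented there by the following bound, valid for all $t$:

$$
\sqrt{1-c(t)}\le\Big[2\!\int_0^{\sqrt t}\!R_2(r)\Big(1-\frac r{\sqrt t}\Big)^2dr\Big]^{1/2}
+\Big[3\!\int_0^{\sqrt t}\!R_2(r)\,dr+t\!\int_{\sqrt t}^\infty\!\frac{R_2(r)}{r^2}\,dr\Big]^{1/2}. \tag{20}
$$

To prove it, let $s$ be the distance from $\lambda_0$ to its nearest neighbor, and set $\chi=\min(1,s/\sqrt t)$. The quantity $1-c_M$ is the quadratic form of $1-e^{-t\mathcal H}$ on $SU(M)$, evaluated at $P_0$ with the norm $\overline{{\rm Tr}F^\dagger F}$. This form is nonnegative, so its square root obeys the triangle inequality.

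Split $P_0=(1-\chi)P_0+\chi P_0$. We use $1-e^{-t\mathcal H}\le1$ on the first part. On the second part, which is Lipschitz, we use $1-e^{-t\mathcal H}\le t\mathcal H$. Since ${\rm Tr}P_0\partial_aP_0=0$ and $\sum_a(\partial_as)^2=2$,

$$
\sqrt{1-c_M}\le\Big[\overline{(1-\chi)^2}\Big]^{1/2}+\Big[{\rm Prob}(s<\sqrt t)+\frac t2\,\overline{\chi^2\sum\nolimits_ld_l^{-2}}\Big]^{1/2}.
$$

We bound the two nearest-neighbor terms by sums over all levels, use $\chi\le\min(1,|r_l|/\sqrt t)$ in the last term, and let $M\to\infty$. The result is (20).

### E. Optimality of the Bounds

Put $y=2/(\beta\pi^2t)$. At large distances $c_D=y+y^2+O(y^3)$, while Appendix B shows that

$$
c(t)=y+\Big(1-\frac2\beta\Big)y^2+O(t^{-3}\ln^{10}t). \tag{21}
$$

The leading term agrees with [4]. It follows that $c(t)\le c_D(bt)$ fails at large $t$ for every $b>1$.

For $\beta=1$, both terms of (21) are those of a Lorentzian with $\alpha_1=\sqrt2/\pi=0.450$. This accounts for the success of the orthogonal fit in (2).

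At short distances the lower bounds are attained:

$$
1-c(t)\sim\frac{2\pi^2}3\,t\quad(\mathrm{GUP}),\qquad 1-c(t)\sim\frac{\pi^2}{12}\,t\ln\frac1t\quad(\mathrm{GOP}). \tag{22}
$$

These are the laws found perturbatively in [2,4]. They show that $c(t)\ge c_D(bt)$ fails for every $b<2$ in the GUP, and for every $b$ in the GOP. Eqs. (5) and (20) already bound $1-c$ from above by these expressions, to leading order. We now prove the opposite inequalities.

Work with (6) in the eigenbasis of $H$, and delete the row and column with label $0$ from $H'$. The eigenvalues of this minor interlace with those of $H'$. Denote them by $m_n$, $n\ne0$, counted upward and downward from $\lambda_0(t)$. The Schur complement formula reads

$$
\mathcal G(z)\equiv\sum_n\frac{q_n}{\lambda_n(t)-z}=\Big[H'_{00}-z-\frac{\beta\sigma^2}2\sum_{n\ne0}\frac{\zeta_n}{m_n-z}\Big]^{-1}. \tag{23}
$$

The $\zeta_n$ are independent Porter–Thomas variables, distributed as $\chi^2_\beta/\beta$. They are also independent of $H$ and of the minor. Taking the residue at $\lambda_0(t)$ and using interlacing, as in [18], we get

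$$
\frac1{q_0}\ge1+\frac{\beta\sigma^2}2\sum_{n\ne0}\frac{\zeta_n}{r_n(t)^2}. \tag{24}
$$

By (A2) below, $r_n(t)-r_n(0)$ has Gaussian tails on the scale $\sqrt t$. For $\beta=2$, Fatou's lemma applied to finitely many terms of (24) then gives $\liminf_{t\to0}(1-c)/t\ge\sum_n\overline{r_n^{-2}}=2\pi^2/3$.

For $\beta=1$ we keep only the term of the initial nearest neighbor, at distance $s$. Outside an event whose probability is smaller than any power of $t$, the spacing changes by at most $\sqrt t\,|\ln t|$, and $\zeta\le\ln^2t$. Hence $1-q_0\ge[1-o(1)]\,t\zeta/2s^2$ whenever $s>\sqrt t\ln^2t$. Since ${\rm Prob}(s<r)\sim\pi^2r^2/6$, averaging gives the second law in (22).

## IV. Bounds and Tails for Asymmetric Dots

### A. Bounds for Arbitrary Leads

At given $q_0$, rotational invariance allows us to write the two eigenvectors, up to phases, as $\psi$ and $\sqrt{q_0}\,\psi+\sqrt{1-q_0}\,\psi_\perp$. Here $(\psi,\psi_\perp)$ is a uniformly distributed orthonormal pair. Its rescaled components along the channels converge, with all moments, to independent Gaussians.

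The conductance is a continuous even function of these components, with quadratic growth. Mehler's formula therefore shows that (1) equals

$$
c_G=\overline{\Psi(q_0)}+o(1),\qquad\Psi(q)=\sum_{r\ge1}a_rq^r,\qquad a_r\ge0,\quad\sum_ra_r=1. \tag{25}
$$

The coefficient $a_r$ is the fraction of the variance of $G$ carried by Hermite polynomials of degree $2r$. It depends only on $\beta$ and the leads. Below, $c_G$ denotes any limit point of (25) as $N\to\infty$.

Since $\Psi$ is convex and $a_1q\le\Psi(q)\le q$,

$$
a_1c\le\Psi(c)\le c_G\le c . \tag{26}
$$

This completes the proof of (4). It also transfers each lower bound of Sec. III to arbitrary leads. In the GUP, for example, $\Psi(c_D(2t))\le c_G\le c_D(t)$.

We always have $a_1>0$. Indeed, $G$ is positive and homogeneous of degree two in the Gaussian components, so it has positive covariance with the sum of their squares.

Now let each lead have $\Lambda$ equivalent uncorrelated channels, with equal mean widths, and put $n=\beta\Lambda$. In suitable units $G=TY$, where $Y=B(1-B)$. The total width $T$ is a Gamma variable of shape $n$, and $B=\Gamma^l/T$ is an independent Beta$(n/2,n/2)$ variable. Thus

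$$
\overline Y=\frac n{4(n+1)},\qquad{\rm Var}\,Y=\frac n{8(n+1)^2(n+3)}.
$$

Among polynomials symmetric in the two widths, the orthogonal polynomial of first degree is $T-n$. Those of second degree are $T^2(Y-\overline Y)$ and a Laguerre polynomial in $T$, and the latter is orthogonal to $G$. The two projections of $G$ therefore have squared norms $n\overline Y^2$ and $(\overline{T^3})^2\,{\rm Var}\,Y/\overline{T^4}$. Dividing by ${\rm Var}\,G$ gives

$$
a_1=\frac{n(n+3)}{n^2+5n+2},\qquad a_2=\frac{2(n+1)(n+2)}{(n+3)(n^2+5n+2)}. \tag{27}
$$

For such leads, (26) implies $0\le c-c_G\le2c/\beta\Lambda$ at every distance. This proves the approach to the symmetric-dot correlator that was seen numerically in [2].

### B. Large Distances

Appendix C shows that $q_0/y$ converges in law to a Porter–Thomas variable as $t\to\infty$, and that its third moment stays bounded. Hence $\overline{q_0^2}\sim(1+2/\beta)y^2$ and $\overline{q_0^3}=O(y^3)$. Combining this with (21) and (25), we obtain for arbitrary leads

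$$
c_G=a_1y+\Big[\Big(1-\frac2\beta\Big)a_1+\Big(1+\frac2\beta\Big)a_2\Big]y^2+o(y^2). \tag{28}
$$

For two identical single-channel leads, the case left open in [4], Eq. (27) gives

$$
c_G=\frac1{(\pi\Delta\bar x)^2}+\frac5{2(\pi\Delta\bar x)^4}+o(\Delta\bar x^{-4})\qquad(\mathrm{GOP}), \tag{29}
$$

$$
c_G=\frac5{8(\pi\Delta\bar x)^2}+\frac3{5(\pi\Delta\bar x)^4}+o(\Delta\bar x^{-4})\qquad(\mathrm{GUP}). \tag{30}
$$

Since $a_1>0$, no choice of leads produces the $\Delta\bar x^{-4}$ tail of a squared Lorentzian.

## V. The Gaussian Process at Finite $N$

The upper bound has a counterpart that requires no limit. Let $c^{(j)}$ be the correlator of the $j$th peak of a symmetric dot. For both symmetry classes, every $N\ge2$ and every $0\le f<1$,

$$
\frac1N\sum_{j=1}^Nc^{(j)}\le\frac{f+f^2+\dots+f^{N-1}}{N-1}. \tag{31}
$$

By the identity quoted in Sec. II.A, this is equivalent to $\sum_j\overline{{\rm Tr}P_jP_j'}\le\sum_{m=0}^{N-1}f^m$.

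To prove it, let $\mathcal P_m$ be the space of matrix-valued polynomials in $H$ of degree at most $m$ that are covariant under rotations. It is spanned by products $I(H)H^a$ with $I$ an invariant polynomial. For $Q\in\mathcal P_m$ define the $N$-vector $v(Q)_j=\overline{{\rm Tr}P_jQ}$.

Suppose that $I$ is an invariant Hermite polynomial of degree $d\ge1$. It is an eigenfunction of the Ornstein–Uhlenbeck generator with eigenvalue $-\kappa d$, so integration by parts gives

$$
2\kappa d\;\overline{I\lambda_j^a}=a\,\overline{\lambda_j^{a-1}\,{\rm Tr}(P_j\nabla I)}.
$$

Thus $v(IH^a)$ is proportional to $v(aH^{a-1}\nabla I)$, whose argument has degree lower by two. Every invariant polynomial is a constant plus a sum of such $I$. It follows that $v(\mathcal P_m)$ is spanned by $v(\mathcal P_{m-1})$ and $v(H^m)$, so $\dim v(\mathcal P_m)\le m+1$.

Let $\Pi_m$ be the orthogonal projection onto polynomials of degree at most $m$. Then $\Pi_mP_j\in\mathcal P_m$. The $P_j$ are orthonormal, so the Gram matrix of the $\Pi_mP_j$ has eigenvalues in $[0,1]$. Its columns are the vectors $v(\Pi_mP_j)$, so its rank is at most $m+1$. Its trace $\tau_m$ is therefore at most $\min(m+1,N)$. Mehler's formula and summation by parts now give

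$$
\sum_j\overline{{\rm Tr}P_jP_j'}=(1-f)\sum_{m\ge0}f^m\tau_m\le\sum_{m=0}^{N-1}f^m ,
$$

which proves (31).

## VI. Conclusion

We have replaced the fitted forms of the universal peak-height correlator by inequalities that hold at every distance. The equally spaced spectrum gives an upper bound for all leads and both symmetry classes, so level fluctuations can only hasten the decorrelation of the peaks. For a symmetric dot with broken time-reversal symmetry they shorten the distance scale by at most a factor $\sqrt2$, and this factor is optimal. For asymmetric dots the correlator always has an inverse-square tail, whose first two coefficients are given by (28).

## Appendix A: Equivalence of the Two Processes

We prove (10) by driving two level gases with the same noise, a coupling familiar from [19]. In both processes the levels do not collide and obey [11]

$$
d\lambda_j=dB_j+b_j\,dt,\qquad b_j=\frac12\,\partial_j\ln\mathcal W=\frac\beta2\sum_{l\ne j}\frac1{\lambda_j-\lambda_l}-\kappa\lambda_j . \tag{A1}
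$$

Here $\mathcal W$ is the joint density of the levels, and the $B_j$ are independent standard Brownian motions. In the circular case $\kappa=0$, and the sum runs symmetrically over the periodic extension.

Subtracting the time-reversed equation from (A1) shows that a level displacement is half the difference of two Brownian increments [20]. Hence

$$
{\rm Prob}(|\lambda_j(t)-\lambda_j(0)|>a)\le4e^{-a^2/2t}. \tag{A2}
$$

*Label averages.* By (b), the chosen labels coincide, up to $O(\sqrt{\ln N})$ exceptions, with the levels in a fixed energy interval. By (a), the spacings $(r_n)_{|n|\le L}$ then have the same limiting law in both processes.

By Gaussian concentration, the chosen levels lie in $|x|\le2N^{3/4}$ except with a probability smaller than any power of $N$. Cut this range into unit intervals and apply the Cauchy–Schwarz inequality. For the random functions $Z\ge0$ used below, this bounds $\overline{Z(\lambda_0)}$ by $C$ times the largest rms value of $\sup Z$ over a unit interval. All estimates that follow hold up to terms that vanish with the matrix size.

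*Long-range force.* For $R\ge2$ write $1/x=\varphi(x)+h(x)$, with $h(x)=x/\max(x^2,R^2)$. The function $\varphi$ is odd, nonincreasing for $x>0$, and zero for $x\ge R$. Put

$$
b_j=\frac\beta2\sum_{l\ne j}\varphi(\lambda_j-\lambda_l)+e(\lambda_j),\qquad e(x)=\frac\beta2\sum_lh(x-\lambda_l)-\kappa x .
$$

The principal-value force of the semicircle equals $\kappa x$. Replacing the levels in $e(x)$ by the smooth density therefore leaves $O(R/N)$ in the Gaussian case and zero in the circular case. After an integration by parts, (b) bounds the rms of the remainder by

$$
C\int|h'(u)|\sqrt{\ln(2+|u|)}\,du\le C\ln R/R .
$$

The variation of $e$ over a unit interval is at most $\kappa+C\sum_l[(x-\lambda_l)^2+R^2]^{-1}$, whose rms is at most $C/R$. Thus

$$
\overline{|e(\lambda_0)|}\le C\ln R/R . \tag{A3}
$$

*Short-range force across a cut.* Let $Q=\sum_{j\le0<l}\varphi(\lambda_l-\lambda_j)\ge0$. We show that $\overline Q\le C_R$.

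Choose a smooth function $g$ that equals one on $[0,R]$ and vanishes beyond $2R$. Set $w_l=g(r_l)$ for $l>0$ and $w_l=0$ for $l\le0$. On the circle, take $|l|\le M/2$ if the $2R$-neighborhood allows it; in general, measure $r_l$ counterclockwise from $\lambda_0$. Since $\mathcal W$ vanishes at collisions, integration by parts gives

$$
\overline{\sum\nolimits_lw_lb_l}=-\frac12\,\overline{\sum\nolimits_l\partial_lw_l}.
$$

The short-range part of the left side is $\frac\beta2\sum_{j<l}(w_l-w_j)\varphi(\lambda_l-\lambda_j)$. Pairs that straddle the cut contribute exactly $\beta Q/2$. Every other pair contributes a bounded amount, and only if both levels lie within $3R$ of $\lambda_0$. The averages of these contributions, of $\sum_lw_le(\lambda_l)$, and of the right side are bounded by (a) and the rms estimate for $e$. This proves $\overline Q\le C_R$.

*Coupling.* Take any two of the processes, $\lambda$ and $\tilde\lambda$, both of large size. Couple their initial spacings for $|n|\le L$ so that the differences tend to zero in probability, and use the same $B_n$ for these labels. The differences

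$$
\delta_n(\tau)=[\lambda_n(\tau)-\lambda_0(0)]-[\tilde\lambda_n(\tau)-\tilde\lambda_0(0)]
$$

are then differentiable in $\tau$. A pair $j<l$ inside the block contributes to $\frac d{d\tau}\sum_{|n|\le L}|\delta_n|$ the amount

$$
\frac\beta2({\rm sgn}\,\delta_l-{\rm sgn}\,\delta_j)\big[\varphi(\lambda_l-\lambda_j)-\varphi(\tilde\lambda_l-\tilde\lambda_j)\big]\le0 .
$$

Only the long-range forces and the forces across the two ends of the block remain. Therefore

$$
\frac1{2L+1}\sum_{|n|\le L}\big(|\delta_n(t)|-|\delta_n(0)|\big)\le Z,\qquad Z\ge0,\qquad\overline Z\le t\Big(\frac{C_R}L+\frac{C\ln R}R\Big).
$$

The displacements of level $n$ in the two processes differ by at most $|\delta_n(t)|+|\delta_n(0)|$, and their laws are asymptotically independent of $n$. Let the matrix sizes tend to infinity, then $L$, and then $R$. It follows that the laws of $D_0$ form a Cauchy family, with a single limit for both processes.

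By (A2), $\overline{D_0^2}$ converges as well. Its derivative (7) is a mixture of decaying exponentials in $t$, by reversibility, and is bounded by one. For such functions, convergence of the integrals implies convergence at every $t>0$. This proves (10).

## Appendix B: The Symmetric-Dot Correlator at Large Distances

We prove (21) in the circular process. By (11), wave numbers farther than $k_0=t^{-1}\ln^2t$ from $0$ modulo $2\pi$ contribute less than any power of $t$. It is enough to show that

$$
p_t(k)=e^{-\omega t}+O(t^{-2}\ln^8t),\qquad\omega=\frac{\pi\beta}2k+\frac{2-\beta}4k^2,\qquad0\le k\le k_0 , \tag{B1}
$$

because $\pi^{-1}\int_0^{k_0}e^{-\omega t}dk=y+(1-2/\beta)y^2+O(t^{-3})$.

*The function $S^m$.* Its entries are polynomials in $W$, so only weights with all $\nu_i\ge0$ occur in (13). For these $\epsilon(k)\le E_\nu\le\pi\beta k/2+k^2/2$, so $|E_\nu-\omega|\le k^2/2$.

The derivative of $(S^m)_{jl}$ is that of $S_{jl}$ multiplied by $\sum_{a=0}^{m-1}z_j^az_l^{m-1-a}$. Eq. (8) and fact (c) then give

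$$
\langle S^m,\mathcal HS^m\rangle=\omega+\frac{2\pi^2\beta}{M^3}\sum_{a=1}^{m-1}(m-a)\overline{|{\rm Tr}S^a|^2}=\omega+O(k^3).
$$

With $\mathcal U=e^{-t\mathcal H}-e^{-\omega t}$, we conclude that

$$
\|\mathcal US^m\|\le k^2t,\qquad\langle S^m,\mathcal US^m\rangle=O(k^3t+k^4t^2). \tag{B2}
$$

*A tail bound.* Give the label $n$, $|n|\le M/2$, the weight $q_n$. Under the resulting probability measure, $X=n+D_n$ has characteristic function $\langle S^m,e^{-t\mathcal H}S^m\rangle\ge1-Ckt$. Averaging this over $0\le m<2M/L$ shows that $X$ lies farther than $L/2$ from $M\mathbb Z$ with probability at most $Ct/L$.

If $X$ is within this distance but $|n|>L$, the ordering of the levels forces $|D_L|\ge L/2$ or $|D_{-L}|\ge L/2$. Eqs. (9) and (11) give $\Sigma_0(k)\le1/2\epsilon(k)$, and hence $\overline{D_{\pm L}^2}\le2t+C\ln L$. For $L\ge t\ge2$, Chebyshev's inequality then yields

$$
\sum_{|n|>L}\overline{q_n}\le Ct/L . \tag{B3}
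$$

*From levels to labels.* Split $u_j=v_j+\tilde u_j$, where $\tilde u$ contains the wave numbers within $\delta=t^{-11}$ of zero. The bound on $\Sigma_0$ gives $\overline{v_0^2}\le C\ln t$.

Let $\tilde D_n=\xi(t)-\xi(0)+\tilde u_n(t)-\tilde u_0(0)$. Since also $\Sigma_0-\Sigma_t\le t/2$, we have $\overline{\tilde D_n^2}\le C(\delta t+\delta^2n^2)$ for $M\ge1/\delta$.

Put $\Phi=\sum_je^{ik(\lambda_j-v_j)}P_j$. Using (B3) with $L=t^3$,

$$
\langle\Phi,e^{-t\mathcal H}\Phi\rangle=\sum_ne^{ikn}\,\overline{q_ne^{ik\tilde D_n}}=p_t(k)+O(t^{-2}).
$$

On the other hand, $\|\Phi\|=1$ and $\|\Phi-S^m\|\le Ck\sqrt{\ln t}$. Expanding around $S^m$ and using (B2),

$$
\langle\Phi,\mathcal U\Phi\rangle=O\big(k^3t\sqrt{\ln t}+k^4t^2+k^2\ln t\big).
$$

The last two displays prove (B1).

## Appendix C: Distribution of the Overlap at Large Distances

We return to the Gaussian process. The conclusion is of the type proved in [7], but we need it when $t\to\infty$ after $N\to\infty$.

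*Moments.* Keeping twenty terms in (24) gives $tq_0\le Cr_{20}(t)^2/\sum_{n=1}^{20}\zeta_n$. By (a), the limiting probability that $tq_0>x$ is $O(x^{-5})$, uniformly in $t$. Hence $\overline{q_0^3}=O(y^3)$.

*Smoothed overlaps.* Put $z=\lambda_0(0)+i\eta$ in (23), with $1\ll\eta\ll t$. The argument leading to (A3) gives ${\rm Tr}(H'-z)^{-1}\to i\pi$ in probability. By interlacing, $\sum_n(m_n-z)^{-1}$ differs from this trace by $O(1/\eta)$.

The factors $\zeta_n$ in (23) add a fluctuation of conditional variance $O(1/\eta)$. Also $H'_{00}-z=O(\sqrt t+\eta)$ in probability. With $\mathcal L_\eta(x)=\eta/\pi(x^2+\eta^2)$ and $X_n=n+D_n$, it follows that

$$
\frac1y\sum_nq_n\mathcal L_\eta(X_n)=\frac{{\rm Im}\,\mathcal G(z)}{\pi y}\to1,\qquad\sum_n\mathcal L_\eta(X_n)\to1 \tag{C1}
$$

in probability.

Now take $\eta=t^{1/10}$ and $\ell=\lceil t^{1/5}\rceil$. By (4) and (7), $\overline{D_0^2}\le C\ln t$. Together with (b), this shows that with probability tending to one, $|X_n|>\ell/2$ for all $|n|>\ell$. For such terms $\mathcal L_\eta\le(5\eta/\ell)\mathcal L_\ell$. Applying (C1) at height $\ell$, we see that both sums in (C1) may be restricted to $|n|\le\ell$.

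*Local rotation.* Form $\tilde H'$ by applying an independent Haar rotation to the eigenvectors of $H'$ with labels $|n|\le\ell$. Rotations within narrow spectral windows were used for a different purpose in [21].

The matrix $\tilde H'$ has the same law and the same levels as $H'$. In probability, its Hilbert–Schmidt distance from $H'$ is $O(\ell^{3/2})=o(\sigma)$.

By reversibility, $H=fH'+\sigma\tilde V$, with $\tilde V$ Gaussian and independent of $H'$. The pair $(f\tilde H'+\sigma\tilde V,\tilde H')$ has exactly the law of $(H,H')$. It differs from $(H,\tilde H')$ only by a shift of a Gaussian mean by $o(\sigma)$. The laws of $(H,\tilde H')$ and $(H,H')$ are therefore at total variation distance $o(1)$. In particular, the restricted form of (C1) holds for $(H,\tilde H')$.

For this pair, the overlaps with $|n|\le\ell$ can be written as $A\tilde\zeta_n$, with a common random factor $A$. The $\tilde\zeta_n$ are independent Porter–Thomas variables, independent of both spectra. The sum $\sum_{|n|\le\ell}\tilde\zeta_n\mathcal L_\eta(X_n)$ has conditional mean tending to one and conditional variance $O(1/\eta)$. Eq. (C1) then forces $A/y\to1$ in probability. Hence $q_0/y$ converges in law to a Porter–Thomas variable.
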